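\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{folkconjecture}{Folk Conjecture}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corletter}[thmletter]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\out}{\operatorname{Out}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\p}[1]{\par\medskip\noindent{\bf #1.}}

\begin{document}

\title[Splittings of one-relator groups with torsion]{The virtually cyclic splittings of one-relator groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

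\begin{abstract}
We prove that every minimal splitting of a one-ended one-relator group with torsion $\gp{X;R^n}$ over virtually cyclic subgroups is induced by a cyclic splitting of the free group $F(X)$ relative to $R$, and that the JSJ-decomposition is induced by the relative JSJ-decomposition. It follows that one vertex group is a one-relator group with torsion and all the others are free. This proves Logan's JSJ-version of a folk conjecture recorded by Pride, and answers the three questions which accompany it.
\end{abstract}

\maketitle

\section{Introduction}

It has long been known that a free product decomposition of a one-relator group can be seen in the relator: the group is freely decomposable only if, after a change of basis, the relator omits a generator \cite{Shenitzer}, \cite[Proposition~II.5.13]{LS}. In this paper we prove the corresponding statement for splittings over virtually cyclic subgroups, provided that the relator is a proper power.

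By a \emph{one-relator group with torsion} we mean a group $G=\gp{X;R^n}$ with $2\leq|X|<\infty$ and $n\geq2$, where $R$ is a non-trivial element of $F=F(X)$ which is not a proper power. Such a group is hyperbolic \cite[Theorem~IV.5.5]{LS}, and it is one-ended exactly when $R$ lies in no proper free factor of $F$ \cite{FKS}. In that case $G$ has a canonical JSJ-decomposition \cite{Bowditch}.

\p{Main results}
Pride \cite{PrideSubgroups} recorded the folk conjecture that, torsion aside, these groups resemble free groups. Logan \cite{LoganJSJ} proposed the following precise form of it.

\begin{folkconjecture}[JSJ-version]
In the JSJ-decomposition of a one-ended one-relator group with torsion, one vertex group has torsion and the remaining vertex groups are free.
\end{folkconjecture}

The main theorem of \cite{LoganJSJ} says that exactly one \emph{non-elementary} vertex group has torsion, and that the other non-elementary vertex groups are \emph{torsion-free hyperbolic}. It allows for infinite dihedral vertex and edge groups, and it does not identify the vertex group with torsion. Our first theorem proves the conjecture, and does so for every splitting.

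\begin{thmletter}\label{thm:A}
Let $G=\gp{X;R^n}$ be a one-ended one-relator group with torsion. Let $\bGamma$ be the JSJ-decomposition of $G$, or any other minimal graph of groups decomposition of $G$ with virtually cyclic edge groups.
\begin{enumerate}
\item One vertex group of $\bGamma$ is a non-elementary one-relator group with torsion $\gp{Y;W^n}$.
\item Every other vertex group is free of finite rank.
\item Every edge group is infinite cyclic, and lies in a malnormal infinite cyclic subgroup of $G$.
\end{enumerate}
\end{thmletter}

Theorem~\ref{thm:A} comes from a complete description of the splittings of $G$. A \emph{cyclic splitting of $F$ relative to $R$} is a graph of groups decomposition of $F$ with cyclic edge groups in which $R$ lies, up to conjugacy, in a vertex group $F_v$. Its \emph{filling} is obtained by replacing $F_v$ with the quotient of $F_v$ by the single relation $R^n=1$, and changing nothing else.

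\begin{thmletter}\label{thm:B}
Let $G=\gp{X;R^n}$ be a one-ended one-relator group with torsion.
\begin{enumerate}
\item The minimal splittings of $G$ over virtually cyclic subgroups are exactly the fillings of the minimal cyclic splittings of $F$ relative to $R$.
\item The JSJ-decomposition of $G$ is the filling of the JSJ-decomposition of $F$ relative to $R$, and the two have the same flexible vertices.
\end{enumerate}
\end{thmletter}

Thus the JSJ-decomposition of $\gp{X;R^n}$ depends on $n$ only through the exponent in one vertex group. The relative JSJ-decomposition of a free group was described by Cashen \cite{Cashen}, and Cashen--Manning \cite{CM} have implemented an algorithm which finds it. By Theorem~\ref{thm:B}, their algorithm also finds the JSJ-decomposition of $G$. We also obtain the following.

\begin{corletter}\label{cor:C}
If $G=\gp{X;R^n}$ is a one-ended one-relator group with torsion, then the automorphisms of $G$ which are induced by automorphisms of $F$ form a subgroup of finite index in $\aut(G)$.
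\end{corletter}

\p{Theorem~\ref{thm:A} and Logan's questions}
Three questions are posed in \cite{LoganJSJ}. The first asks whether the torsion-free vertex groups of the JSJ-decomposition are free, and the third asks whether the non-elementary vertex group with torsion is a one-relator group with torsion. Theorem~\ref{thm:A} answers both positively. The second asks whether $G$ can be a non-trivial amalgam $A\ast_CB$ with $B$ and $C$ infinite dihedral. It cannot, since $G$ does not split over an infinite dihedral group at all.

\p{Earlier work}
The closest results since \cite{LoganJSJ} concern two-generator groups. Gardam--Kielak--Logan \cite[Theorem~B and Corollary~C]{GKL} showed that the $\mathcal{Z}_{\max}$-JSJ-decomposition of $\gp{a,b;R^n}$ can be read from a shortest word in the $\aut(F)$-orbit of $R$, and that its vertex group is a one-relator group. This decomposition is coarser than the JSJ-decomposition, and they give an example in which their methods leave the latter undetermined; we settle it in Example~\ref{ex:GKL}. (They also treat certain torsion-free groups, which we do not.) For two generators, Corollary~\ref{cor:C} holds with index one by a theorem of Pride \cite{PrideIso}; see also \cite{LoganOut}.

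For more generators, one may view $G$ as a Dehn filling of $F$. Groves--Manning \cite{GM} proved, in much greater generality, that the absence of elementary splittings persists in sufficiently long fillings. This gives the case of Theorem~\ref{thm:B} in which $F$ has no non-trivial cyclic splitting relative to $R$ and $n$ is large compared with $R$. Our results hold for any number of generators and for every $n\geq2$.

\p{The method}
Given a splitting of $G$, we map the Cayley tree of $F$ to its Bass--Serre tree and fold, following Stallings \cite{Stallings} and Bestvina--Feighn \cite{BF}. The difficulty is that a non-cyclic subgroup of $F$ can have cyclic image in $G$, so a fold may create non-cyclic edge groups. We prove a Freiheitssatz, Lemma~\ref{lem:Frei}, which shows that this cannot happen before $R$ becomes elliptic. After that point, the malnormality of Magnus subgroups lets us choose the folds so that it still does not happen.

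\p{Overview of the paper}
Section~\ref{sec:defn} fixes notation and defines the two JSJ-decompositions which we compare. Section~\ref{sec:free} describes cyclic splittings of free groups and their folds. Section~\ref{sec:sub} recalls two classical results on one-relator groups with torsion and deduces the Freiheitssatz. In Section~\ref{sec:main} we prove the Principal Lemma, Lemma~\ref{lem:principal}, which lifts splittings from $G$ to $F$, and then Theorems~\ref{thm:A} and~\ref{thm:B} and Corollary~\ref{cor:C}. Section~\ref{sec:two} lists the possible JSJ-decompositions for two generators, and Section~\ref{sec:ex} gives examples.

\section{JSJ-decompositions: notation and definition}\label{sec:defn}

In this section we set up the language of trees and state the results from JSJ theory that we need. Propositions~\ref{prop:JSJ} and~\ref{prop:orb} play no part in the proofs of Theorem~\ref{thm:A} and Theorem~\ref{thm:B}(1).

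Throughout, $G=\gp{X;R^n}$ is a one-relator group with torsion, $N=\ncl{R^n}$ is the normal closure of $R^n$ in $F$, and $\pi\colon F\to G$ is the quotient map. The element $\pi(R)$ has order $n$ \cite[Theorem~IV.5.2]{LS}. We often use the fact that if $C\leq F$ is cyclic and $C\cap gCg^{-1}\neq1$, then $g$ lies in the maximal cyclic subgroup of $F$ containing $C$.

\p{Trees}
Groups act on simplicial trees without inversions, and $H_x$ and $H_e$ denote the stabilisers in $H$ of a vertex $x$ and an edge $e$. Edges are unoriented. An element or subgroup is \emph{elliptic} if it fixes a vertex. A non-elliptic element is \emph{hyperbolic}, and translates along an axis. A tree, or the corresponding splitting, is \emph{minimal} if there is no proper invariant subtree. A finitely generated group acting with no global fixed vertex has a unique minimal subtree, and this has finitely many orbits of edges. A tree with finitely many orbits of edges is minimal if and only if it has no vertex of degree one. See \cite{Serre} and \cite[Section~1]{GL}.

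We work with two classes of trees.
\begin{enumerate}
\item An \emph{elementary tree} is a minimal $G$-tree whose edge stabilisers are virtually cyclic (possibly finite).
\item A \emph{relative tree} is a minimal $F$-tree whose edge stabilisers are cyclic (possibly trivial) and in which $R$ is elliptic.
\end{enumerate}

\begin{lemma}\label{lem:ends}
Assume that $G$ is one-ended. Then $R$ is hyperbolic in every $F$-tree with trivial edge stabilisers and no global fixed vertex. Hence the edge stabilisers of a relative tree are infinite cyclic.
\end{lemma}

\begin{proof}
A vertex stabiliser in such an $F$-tree is a proper free factor of $F$. If it contained $R$ then $G$ would be a non-trivial free product. For the second statement, suppose that an edge has trivial stabiliser, and collapse all edges outside its orbit to contradict the first.
\end{proof}

\p{JSJ trees}
We follow Guirardel--Levitt \cite{GL}. Assume that $G$ is one-ended, and fix one of the two classes. A subgroup is \emph{universally elliptic} if it is elliptic in every tree of the class, and a tree is \emph{universally elliptic} if its edge stabilisers are. A tree \emph{dominates} another if its vertex stabilisers are elliptic in the other. A \emph{JSJ tree} is a universally elliptic tree which dominates every universally elliptic tree. A vertex of a JSJ tree is \emph{flexible} if its stabiliser is not universally elliptic.

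We call a JSJ tree \emph{canonical} if it equals its own tree of cylinders. Explicitly, this means that it is bipartite with vertex set $V_0\sqcup V_1$, that vertices in $V_1$ have virtually cyclic stabilisers, and that the stabilisers of two distinct edges at a vertex in $V_0$ have finite intersection.

The following is \cite[Theorem~9.18]{GL}, with uniqueness coming from \cite[Theorem~1]{GLcyl}. It applies to relative trees because of Lemma~\ref{lem:ends}; for this case see also \cite{Cashen}.

\begin{proposition}[Guirardel--Levitt]\label{prop:JSJ}
Assume that $G$ is one-ended. Each of the two classes contains a canonical JSJ tree, unique up to equivariant isomorphism. If $x$ is a flexible vertex of the canonical relative JSJ tree, then $F_x=\pi_1(\Sigma)$ for a compact surface $\Sigma$ with $\chi(\Sigma)<0$, and the following hold.
\begin{enumerate}
\item The stabiliser of each edge at $x$, and each conjugate of $R$ in $F_x$, lies in a boundary subgroup.
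\item Each boundary subgroup contains the stabiliser of an edge at $x$, or a conjugate of a non-trivial power of $R$.
\end{enumerate}
\end{proposition}

Item (2) holds because an essential arc ending on any other boundary component would give a splitting forbidden by Lemma~\ref{lem:ends}. The quotient graphs of groups of the two canonical trees are \emph{the JSJ-decomposition of $G$} and \emph{the JSJ-decomposition of $F$ relative to $R$}. The first is Bowditch's decomposition \cite{Bowditch}, in the bipartite form used in \cite{Levitt, LoganJSJ}. It is a single vertex when $G$ is the group of a closed $2$-orbifold.

\p{Orbifolds}
Let $\mathcal O$ be a compact hyperbolic $2$-orbifold with geodesic (possibly empty) boundary, whose singular set is empty or a single cone point. An \emph{essential geodesic} is a simple closed geodesic, one-sided or two-sided, which is not a boundary component. It is dual to a non-trivial splitting of $\pi_1(\mathcal O)$ over $\mathbb Z$ in which the boundary subgroups are elliptic. The following facts are in \cite[Section~5.1]{GL}.

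\begin{proposition}\label{prop:orb}
\leavevmode
\begin{enumerate}
\item Suppose that $\pi_1(\mathcal O)$ acts on a tree with virtually cyclic edge stabilisers, elliptic boundary subgroups and no global fixed vertex. Then a non-trivial power of some essential geodesic fixes an edge.
\item Every essential geodesic is hyperbolic in the splitting dual to some other essential geodesic.
\end{enumerate}
\end{proposition}

\section{The cyclic splittings of free groups}\label{sec:free}

This section concerns the free group alone. Lemmas~\ref{lem:unfold} and~\ref{lem:oneedge} describe its cyclic splittings, and Lemma~\ref{lem:fold} describes how edge stabilisers change under a fold.

\p{Unfolding}
The first two lemmas are known. They go back to Shenitzer \cite{Shenitzer} and Swarup \cite{Swarup}, and have been generalised by Wilton \cite{Wilton} and Touikan \cite{Touikan}, among others. We include a proof, in the spirit of Touikan's, of the exact form that we need.

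\begin{lemma}\label{lem:unfold}
Let $S$ be a minimal $F$-tree, not a point, with infinite cyclic edge stabilisers. Then there are a vertex $v$, an edge $e$ at $v$ and a subgroup $A\neq1$ such that $F_v=A\ast F_e$, and such that every edge at $v$ outside the orbit $F_ve$ has stabiliser conjugate in $F_v$ into $A$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the Cayley tree of $F$, and for each edge $d$ of $S$ let $L_d\subset\Theta$ be the axis of $F_d$. There are finitely many $F$-orbits of pairs $(d,\epsilon)$ with $\epsilon$ an edge of $L_d$. As $F$ acts freely on the edges of $\Theta$, a given $\epsilon$ occurs in only finitely many pairs. Fix an $\epsilon$ which occurs in at least one. The edges $d$ with $\epsilon\subset L_d$ form a non-empty finite forest in $S$. Let $v$ be a vertex of degree one in this forest and let $e$ be the edge of the forest at $v$.

Consider the graph $\Delta=\Theta/F_v$, which has fundamental group $F_v$, and let $\bar\epsilon$ be the image of $\epsilon$. For an edge $d$ at $v$, the subgroup $F_d$ is represented by the loop $L_d/F_d\to\Delta$. If $g\in F_v$, then $g\epsilon\subset L_d$ if and only if $g^{-1}d=e$. So this loop misses $\bar\epsilon$ when $d\notin F_ve$, and it crosses $\bar\epsilon$ exactly once when $d=e$. Therefore $\bar\epsilon$ does not separate $\Delta$. Taking an endpoint of $\epsilon$ as base point, we get $F_v=A\ast F_e$ with $A=\pi_1(\Delta\setminus\bar\epsilon)$, and the stabilisers of the edges at $v$ outside $F_ve$ are conjugate into $A$. If $A=1$ then $e$ is the only edge at $v$, which contradicts minimality.
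\end{proof}

\begin{lemma}\label{lem:oneedge}
Let $S$ be a minimal $F$-tree with one orbit of edges and cyclic edge stabilisers. Then there are a basis $Y\sqcup Z$ of $F$ and a cyclic subgroup $C\leq F(Y)$ such that one of the following holds.
\begin{enumerate}
\item The vertex stabilisers are the conjugates of $F(Y)$ and of $C\ast F(Z)$.
\item $Z=\{t\}$, and the vertex stabilisers are the conjugates of $F(Y)\ast tCt^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the edge stabilisers are trivial then this holds with $C=1$. Otherwise take $v$, $e$ and $A$ from Lemma~\ref{lem:unfold}, and let $w$ be the other endpoint of $e$. If $w\notin Fv$ then $F=F_w\ast_{F_e}(F_e\ast A)=F_w\ast A$, which gives (1). If $w=tv$ then $t^{-1}e$ is an edge at $v$, and it is not in $F_ve$ because there are no inversions. After multiplying $t$ on the right by an element of $F_v$, we have $C:=t^{-1}F_et\leq A$. Then $F=\gp{A\ast F_e,t;\ tCt^{-1}=F_e}=A\ast\gp{t}$, which gives (2).
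\end{proof}

\p{Folding}
A \emph{morphism} of $F$-trees $f\colon S\to T$ is an equivariant map of graphs sending vertices to vertices and edges to edges. Suppose that $e_1$ and $e_2$ are distinct edges at a vertex $x$ with $f(e_1)=f(e_2)$. To \emph{fold} them is to identify $ge_1$ with $ge_2$, keeping $gx$ fixed, for every $g\in F$. The quotient $S'$ is a tree, and $f$ factors through a morphism $S'\to T$ \cite{BF, Stallings}. Edges outside $Fe_1\cup Fe_2$ are not identified with any other edge, and so they keep their stabilisers.

\begin{lemma}\label{lem:fold}
Let $K$ be the stabiliser of the common image of $e_1$ and $e_2$ in $S'$. Then $K\leq F_x$. If $F_{e_1}$ and $F_{e_2}$ are cyclic and $F_{e_1}\cap F_{e_2}\neq1$, then $K$ is cyclic.
\end{lemma}

\begin{proof}
Choose an invariant orientation of $T$ in which $f(e_1)$ points away from $f(x)$, and pull it back to $S$. Then $e_1$ and $e_2$ both start at $x$. If $g\in K$, there is a sequence of edges $e_1=d_0,d_1,\ldots,d_k=ge_1$ in which each pair $\{d_{i-1},d_i\}$ is a translate of $\{e_1,e_2\}$. All these edges start at the same vertex, so $gx=x$. Under the extra hypothesis their stabilisers are commensurable infinite cyclic groups. So $F_{e_1}\cap gF_{e_1}g^{-1}\neq1$, and $g$ lies in the maximal cyclic subgroup containing $F_{e_1}$.
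\end{proof}

\section{The free subgroups of one-relator groups}\label{sec:sub}

In this section we state two classical results and draw one consequence from each. The consequences, Lemmas~\ref{lem:Frei} and~\ref{lem:mal}, control the two stages of folding in Section~\ref{sec:main}.

\p{A Freiheitssatz for vertex groups}
The first result is Gurevich's strengthening \cite{Gurevich} of Newman's spelling theorem \cite{Newman68}; see also \cite{Schupp, HP}.

\begin{proposition}[Newman, 1968; Gurevich, 1972]\label{prop:spell}
Fix any basis of $F$, and conjugate $R$ so that it is cyclically reduced. Then every non-empty reduced word lying in $N$ has a subword $U^{n-1}U_0$, where $U$ is a cyclic shift of $R^{\pm1}$ and $U_0$ is an initial segment of $U$ involving every generator which occurs in $R$.
\end{proposition}

Magnus' Freiheitssatz says that the vertex groups of a free splitting of $F$ embed in $G$ unless $R$ is elliptic. We extend this to cyclic splittings.

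\begin{lemma}\label{lem:Frei}
Let $S$ be an $F$-tree with cyclic edge stabilisers in which $R$ is hyperbolic. Then $\pi$ is injective on every vertex stabiliser of $S$.
\end{lemma}

\begin{proof}
Suppose that a non-trivial element $u\in N$ is elliptic. Choose an edge on the axis of $R$ and collapse all edges outside its orbit. In the resulting tree $u$ is elliptic and $R$ is hyperbolic. This tree has one orbit of edges and is minimal, so Lemma~\ref{lem:oneedge} applies. We write all elements as reduced words in the basis $Y\sqcup Z$. Since $N$ is normal, we may assume that $u$ lies in one of the subgroups named in that lemma.

As $R$ is not conjugate into $F(Y)$, its cyclic reduction involves a letter of $Z$. By Proposition~\ref{prop:spell}, $u$ has a subword $UU_0$, where $U\equiv PzP'$ for some $z\in Z^{\pm1}$ and $Pz$ is an initial segment of $U_0$. Put $V\equiv zP'P$. Then $V$ is a conjugate of $R^{\pm1}$, it begins with $z$, and $Vz$ is a subword of $u$. We show that $V$ is elliptic, which is a contradiction.

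In case (1) of Lemma~\ref{lem:oneedge}, $u\notin F(Y)$ and so $u\in C\ast F(Z)$. Hence each maximal subword of $u$ over $Y^{\pm1}$ lies in $C$. Because $V$ begins with $z$ and is followed by $z$, the maximal subwords of $V$ over $Y^{\pm1}$ are also maximal in $u$. Thus $V\in C\ast F(Z)$.

In case (2), the reduced word $u$ has the form
\[
a_0\,tc_1t^{-1}\,a_1\,tc_2t^{-1}\cdots tc_kt^{-1}\,a_k,\qquad a_i\in F(Y),\quad c_i\in C\setminus\{1\}.
\]
If $z=t$ then $V\equiv tc_it^{-1}a_i\cdots tc_jt^{-1}a_j$ for some $i\leq j$, so $V\in F(Y)\ast tCt^{-1}$. If $z=t^{-1}$ then $V\equiv t^{-1}a_itc_{i+1}\cdots t^{-1}a_jtc_{j+1}$ for some $i\leq j$, so $tVt^{-1}\in F(Y)\ast tCt^{-1}$.
\end{proof}

\p{Magnus subgroups}
A \emph{Magnus subgroup} of a one-relator group is generated by a subset of the generators which omits a generator occurring in the cyclically reduced relator. It is free on that subset, by the Freiheitssatz \cite[Theorem~IV.5.1]{LS}. The second result is from \cite{Newman73}.

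\begin{proposition}[Newman, 1973]\label{prop:mal}
A Magnus subgroup $M$ of a one-relator group with torsion is malnormal: if $M\cap gMg^{-1}\neq1$ then $g\in M$.
\end{proposition}

We need the version for two complementary free factors, which follows formally.

\begin{lemma}\label{lem:mal}
Let $A\ast B$ be a free group of finite rank. Suppose that $W\in A\ast B$ is not a proper power and is not conjugate into $A$ or $B$. Then $A$ and $B$ embed in $Q=(A\ast B)/\ncl{W^n}$. Moreover, if $M,M'\in\{A,B\}$ and $q\in Q$ satisfy $M\cap qM'q^{-1}\neq1$, then $M=M'$ and $q\in M$.
\end{lemma}

\begin{proof}
Let $Y$ and $Z$ be bases of $A$ and $B$, and let $s$ be a new letter. The group $Q\ast\gp{s}$ is a one-relator group with torsion on the generators $Y\cup sZs^{-1}\cup\{s\}$. The element $W$ is conjugate to a product $a_1b_1\cdots a_kb_k$, $k\geq1$, of non-trivial elements $a_i\in A$ and $b_i\in B$. In the new generators this product is the cyclically reduced word $\prod_i a_is^{-1}(sb_is^{-1})s$, which involves $s$. So $H=A\ast sBs^{-1}$ is a Magnus subgroup. Hence $H$ embeds in $Q\ast\gp s$ and is malnormal there.

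Now let $L,L'\in\{A,sBs^{-1}\}$, and suppose that $L\cap gL'g^{-1}\neq1$ with $g\in Q\ast\gp s$. Then $g\in H$ by malnormality, and so $L=L'$ and $g\in L$ because $H$ is the free product of the two subgroups. Conjugating $sBs^{-1}$ back to $B$ gives the result.
\end{proof}

\section{The splittings of one-relator groups}\label{sec:main}

In this section we prove the main results. We assume throughout that $G$ is one-ended, and we regard $G$-trees as $F$-trees by means of $\pi$. We first show that a relative tree $S$ gives an elementary tree $S/N$. The Principal Lemma is the converse.

\subsection{Filling a relative tree}

Call a vertex of a relative tree \emph{singular} if it is fixed by a conjugate of $R$. A point is both a relative tree and an elementary tree, and its filling is the trivial splitting of $G$. The next lemma deals with all other relative trees.

\begin{lemma}\label{lem:fill}
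Let $S$ be a relative tree which is not a point.
\begin{enumerate}
\item No non-trivial power of $R$ fixes an edge. So there is a unique vertex $v$ fixed by a non-trivial power of $R$, and the singular vertices form the orbit $Fv$.
\item $F_v=A\ast B$ with $A,B\neq1$, where the stabiliser of each edge at $v$ is conjugate in $F_v$ into $A$ or $B$, and $R$ is not.
\item $\pi$ is injective on edge stabilisers and on stabilisers of non-singular vertices, and $\pi(F_v)$ is the quotient $Q$ of $F_v$ by the single relation $R^n=1$.
\item $S/N$ is an elementary tree, and it is the Bass--Serre tree of the filling of the splitting given by $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ends} we may apply Lemma~\ref{lem:unfold}. This gives a vertex $v$ and a decomposition $F_v=A\ast B$ into non-trivial factors such that the stabiliser of each edge at $v$ is conjugate into a factor. We may therefore refine $S$ to an $F$-tree $\widehat S$ by replacing each vertex in $Fv$ with a copy of the Bass--Serre tree of $A\ast B$. Collapsing the old edges of $\widehat S$ gives a tree with trivial edge stabilisers in which $F_v$ is not elliptic. By Lemma~\ref{lem:ends}, $R$ is hyperbolic in that tree, and hence in $\widehat S$. On the other hand, the groups $A$ and $B$, the edge stabilisers of $S$, and the stabilisers of the vertices of $S$ outside $Fv$ are all elliptic in $\widehat S$. So none of them contains a conjugate of a non-trivial power of $R$. Since $R$ is elliptic in $S$, it fixes a vertex of $Fv$, which we may take to be $v$. This proves (1) and (2).

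The vertex stabilisers have finite rank, because $F$ and the edge stabilisers are finitely generated. By (2) and Lemma~\ref{lem:mal}, the stabiliser of each edge at $v$ embeds in $Q$. So the filling is a graph of groups with injective edge maps. Its fundamental group is obtained from $F$ by adding the relation $R^n=1$, and so is $G$. Vertex groups embed in the fundamental group of a graph of groups, which gives (3). The vertices and edges of the Bass--Serre tree of the filling are the cosets in $G$ of the groups $\pi(F_x)$ and $\pi(F_e)$, as $x$ and $e$ run through orbit representatives. So this tree is $S/N$.

Finally, $Q$ is not virtually cyclic, since it contains the infinite subgroups $A$ and $B$, which meet trivially by Lemma~\ref{lem:mal}. So the image of $v$ has infinite degree in $S/N$. Non-singular vertices keep their degrees, by (3). Thus $S/N$ has no vertex of degree one, and is minimal.
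\end{proof}

The next lemma says that commensurability of adjacent edge stabilisers in $S/N$ can be lifted to $S$.

\begin{lemma}\label{lem:comm}
Let $e_1$ and $e_2$ be edges at a vertex $x$ of a relative tree.
\begin{enumerate}
\item If $\pi(F_{e_1})\cap\pi(F_{e_2})\neq1$, then $F_{e_1}\cap F_{me_2}\neq1$ for some $m\in N\cap F_x$.
\item An element of $\pi(F_x)$ which commensurates $\pi(F_{e_1})$ lies in the image of the maximal cyclic subgroup of $F_x$ containing $F_{e_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is not singular then $\pi$ is injective on $F_x$, and (1) holds with $m=1$. Otherwise we may assume that $x$ is the vertex $v$ of Lemma~\ref{lem:fill}. Write $F_{e_i}\leq g_iM_ig_i^{-1}$ with $g_i\in F_v$ and $M_i\in\{A,B\}$. By Lemma~\ref{lem:mal}, $M_1=M_2$ and $\pi(g_1^{-1}g_2)=\pi(h)$ for some $h\in M_1$. Put $m=g_1hg_2^{-1}\in N\cap F_v$. Then $F_{e_1}$ and $F_{me_2}$ both lie in $g_1M_1g_1^{-1}$, on which $\pi$ is injective. Their images meet non-trivially, and hence so do they.

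For (2), write the element as $\pi(g)$ with $g\in F_x$, and apply (1) with $e_2=ge_1$. Then $mg\in F_x$ commensurates $F_{e_1}$, and $\pi(mg)=\pi(g)$.
\end{proof}

\subsection{The proof of the Principal Lemma}

We lift an elementary tree in two stages. The first stage makes $R$ elliptic.

\begin{lemma}\label{lem:stage1}
Let $T$ be an elementary tree which is not a point. Then there is a morphism from a relative tree to $T$.
\end{lemma}

\begin{proof}
Consider pairs $(S,f)$, where $S$ is an $F$-tree with cyclic edge stabilisers and $f\colon S\to T$ is a morphism. Such pairs exist: fix a vertex $y$ of $T$, choose for each $a\in X$ an edge path of positive length (not necessarily reduced) from $y$ to $ay$, and subdivide the Cayley tree of $F$ to match. Choose a pair for which the translation length $\ell$ of $R$ in $S$ is least.

Suppose that $\ell>0$. Since $R^n$ acts trivially on $T$, the map $f$ is not injective on the axis of $R$. As $T$ is a tree, there are consecutive edges $e_1=[y_1,x]$ and $e_2=[x,y_2]$ on the axis with $f(e_1)=f(e_2)$. We label them so that $R$ translates from $y_1$ towards $y_2$. Fold them to obtain a tree $S'$ with a morphism to $T$.

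By Lemma~\ref{lem:fold}, the new edge stabiliser $K$ lies in $F_x$. By Lemma~\ref{lem:Frei}, $\pi$ is injective on $F_x$. So the free group $K$ embeds in the virtually cyclic group $G_{f(e_1)}$, and is therefore cyclic. Thus $S'$ has cyclic edge stabilisers.

If $\ell=1$ then $Re_1=e_2$, so $R\in K\leq F_x$, which is absurd. So $\ell\geq2$, and the segment $[y_1,Ry_1]$, which has length $\ell$, begins with $e_1$ and $e_2$. The images of its endpoints in $S'$ are at distance at most $\ell-2$. This contradicts the choice of $(S,f)$.

Hence $R$ is elliptic in $S$. The group $F$ fixes no vertex of $S$, as it fixes none of $T$, and the minimal subtree of $S$ is the required relative tree.
\end{proof}

The second stage continues folding until $S/N$ is equal to $T$.

\begin{lemma}[Principal Lemma]\label{lem:principal}
Every elementary tree $T$ is equivariantly isomorphic to $S/N$ for some relative tree $S$.
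\end{lemma}

\begin{proof}
We may assume that $T$ is not a point. For a relative tree $S$ and a morphism $f\colon S\to T$, put
\[
c(S,f)=\sum_{e}\,[G_{f(e)}:\pi(F_e)],
\]
where $e$ runs through representatives of the finitely many orbits of edges of $S$. Each $\pi(F_e)$ is infinite, by Lemmas~\ref{lem:ends} and~\ref{lem:fill}, and each $G_{f(e)}$ is virtually cyclic. So $c(S,f)$ is a positive integer. Using Lemma~\ref{lem:stage1}, choose $(S,f)$ so that it is least.

The map $f$ induces a $G$-equivariant map of trees $\bar f\colon S/N\to T$. We claim that $\bar f$ is locally injective. If not, then there are edges $e_1$ and $e_2$ at a vertex $x$ of $S$ with
\[
f(e_1)=f(e_2)\qquad\text{and}\qquad Ne_1\neq Ne_2.
\]
The groups $\pi(F_{e_1})$ and $\pi(F_{e_2})$ have finite index in the infinite group $G_{f(e_1)}$, so they meet non-trivially. Take $m\in N\cap F_x$ from Lemma~\ref{lem:comm} and replace $e_2$ by $me_2$. The displayed conditions still hold, and now $F_{e_1}\cap F_{e_2}\neq1$. Fold $e_1$ and $e_2$. By Lemma~\ref{lem:fold} the new edge stabiliser $K$ is cyclic, and $R$ is still elliptic.

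The fold decreases the sum. Indeed, $K$ contains $F_{e_1}$ and $F_{e_2}$. If $e_1$ and $e_2$ are in different orbits, then two terms are replaced by one which is no larger than either. If $e_2=ge_1$, then $g\in K$, while $\pi(g)\notin\pi(F_{e_1})$ because $Ne_1\neq Ne_2$; so the term for $e_1$ strictly decreases. The other terms are unchanged. Passing to the minimal subtree can only delete terms, so we have contradicted the choice of $(S,f)$.

A locally injective map of trees is injective. The image of $\bar f$ is an invariant subtree of $T$, and so is all of $T$. Thus $\bar f$ is an isomorphism.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $\bGamma$ has an edge. By the Principal Lemma, its Bass--Serre tree is $S/N$ for a relative tree $S$. By Lemma~\ref{lem:fill}, the edge groups are infinite cyclic and all but one of the vertex groups are free of finite rank. The remaining vertex group is the non-elementary group $Q$. It is a one-relator group with torsion, because $F_v$ has finite rank at least two and $R$ is not a proper power in $F_v$.

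It remains to prove the statement about malnormality. Let $C$ be an edge stabiliser of $S/N$ and let $E$ be its commensurator in $G$. As $G$ is hyperbolic, $C$ has finite index in $E$, and so $E$ fixes a vertex of $S/N$. Since $C$ fixes both this vertex and an edge, it fixes an edge at this vertex. The stabiliser of that edge is commensurable with $C$, and so is commensurated by $E$. By Lemma~\ref{lem:comm}(2), $E$ is cyclic. If $E\cap gEg^{-1}\neq1$ then $g$ commensurates $C$, so $g\in E$. Hence $E$ is malnormal.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) is Lemma~\ref{lem:fill}(4) together with the Principal Lemma. For part (2), let $J$ be the canonical relative JSJ tree. We show that $J/N$ is a canonical JSJ tree for $G$.

By the Principal Lemma, $\pi$ takes universally elliptic subgroups of $F$ to universally elliptic subgroups of $G$. So $J/N$ is universally elliptic, and so is $\pi(F_x)$ for every non-flexible vertex $x$ of $J$.

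Now let $x$ be flexible, and write $F_x=\pi_1(\Sigma)$ as in Proposition~\ref{prop:JSJ}. If $x$ is not singular, put $\mathcal O=\Sigma$. If $x$ is singular, we may assume that $R\in F_x$. Then $R$ generates a boundary subgroup, as it is not a proper power. By Lemma~\ref{lem:fill}(1), this subgroup contains no edge stabiliser, and any conjugate of a non-trivial power of $R$ which lies in $F_x$ is conjugate into it within $F_x$. Let $\mathcal O$ be obtained by capping the corresponding boundary component with a disc containing one cone point of order $n$. Then $\chi(\mathcal O)=\chi(\Sigma)+1/n<0$.

In both cases $\pi(F_x)=\pi_1(\mathcal O)$, by Lemma~\ref{lem:fill}(3). The incident edge stabilisers in $J/N$ lie in boundary subgroups of $\mathcal O$, and every boundary subgroup contains one of them with finite index. So the boundary subgroups are universally elliptic, and $J/N$ can be refined along any essential geodesic of $\mathcal O$. By Proposition~\ref{prop:orb}(2), no non-trivial power of an essential geodesic is universally elliptic. By Proposition~\ref{prop:orb}(1), therefore, $\pi_1(\mathcal O)$ is elliptic in every universally elliptic tree. This proves that $J/N$ is a JSJ tree.

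Since $x$ is flexible, Proposition~\ref{prop:orb}(1) shows that $\Sigma$ contains an essential geodesic. This curve is not parallel to the capped boundary component, so it remains essential in $\mathcal O$. Hence the image of $x$ is flexible.

Finally, $J/N$ inherits the bipartition $V_0\sqcup V_1$ of $J$, and its $V_1$-vertices have cyclic stabilisers. Let $e_1$ and $e_2$ be edges at a $V_0$-vertex of $J$ with $\pi(F_{e_1})\cap\pi(F_{e_2})\neq1$. By Lemma~\ref{lem:comm}, $F_{e_1}\cap F_{me_2}\neq1$ for some $m\in N$ fixing that vertex. As $J$ is canonical, $e_1=me_2$, so $e_1$ and $e_2$ have the same image in $J/N$. Thus $J/N$ is canonical.
\end{proof}

\subsection{The proof of Corollary~\ref{cor:C}}

We use Levitt's description of the automorphisms of a one-ended hyperbolic group \cite[Section~2 and Theorem~5.1]{Levitt}. It says that a subgroup of finite index in $\out(G)$ is generated by two kinds of automorphisms, defined from the JSJ-decomposition.
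\begin{enumerate}
\item \emph{Twists.} Let $e$ be an edge at $x$ and let $z\in G_x$ centralise $G_e$. If $e$ separates, the twist by $z$ is the identity on one side of $e$ and conjugation by $z$ on the other. Otherwise it multiplies the stable letter of $e$ by $z$.
\item \emph{Extensions.} An automorphism of a flexible vertex group which acts as a conjugation on each incident edge group extends to $G$, acting as a conjugation on each other vertex group. The extension is unique up to twists.
\end{enumerate}
Both constructions make sense in any graph of groups. We also use the Dehn--Nielsen theorem for orbifolds: an automorphism of $\pi_1(\mathcal O)$ which preserves the conjugacy class of each boundary subgroup is induced by a homeomorphism of $\mathcal O$ \cite{ZVC, Fujiwara}.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Inner automorphisms lift to $F$, so it suffices to lift the two kinds of generators. By Theorem~\ref{thm:B}, they are defined from $J/N$.

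For a twist, Lemma~\ref{lem:comm}(2) lifts $z$ to an element of $F_x$ which centralises $F_e$. The corresponding twist of $F$ acts as a conjugation on every vertex group. So it preserves $N$, and it induces the given twist.

For an extension, realise the automorphism of $\pi_1(\mathcal O)$ by a homeomorphism. This preserves each boundary component together with its orientation, and fixes the cone point if there is one. Removing the cone point, we obtain an automorphism of $F_x=\pi_1(\Sigma)$ which acts as a conjugation on each incident edge group. Its extension to $F$ sends $R$ to a conjugate of $R^{\pm1}$. So it preserves $N$, and it induces the given extension up to twists.
\end{proof}

\section{Groups with two generators}\label{sec:two}

In this section we make Theorem~\ref{thm:B} explicit for $|X|=2$. The result sharpens \cite[Theorem~6.1]{LoganJSJ} and the torsion case of the description in \cite[Corollary~C]{GKL}, in that it includes the elementary vertices and all the edge maps.

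\begin{theorem}\label{thm:two}
Let $G=\gp{a,b;R^n}$ be a one-ended one-relator group with torsion whose JSJ-decomposition is not a single vertex. Then this decomposition has exactly one non-elementary vertex group, $Q=\gp{s,t;W(s,t)^n}$, and there is a basis $x,y$ of $F$ for which one of the following holds.
\begin{enumerate}
\item $R$ is conjugate to $W(x^p,y)$ with $p\geq2$. One edge joins $Q$ to $\gp x$, and identifies $s$ with $x^p$.
\item $R$ is conjugate to $W(x^p,y^q)$ with $p,q\geq2$. Two edges join $Q$ to $\gp x$ and to $\gp y$, and identify $s$ with $x^p$ and $t$ with $y^q$.
\item $R$ is conjugate to $W(x^p,y^{-1}x^qy)$ with $p,q\geq1$. Two edges join $Q$ to $\gp x$, and attach $s$ to $x^p$ and $t$ to $x^q$, the second with stable letter $y$.
\end{enumerate}
In each case there are no other vertices or edges.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:B} it suffices to describe $J$. The edge groups are infinite cyclic, so a count of Euler characteristics gives $\sum(\operatorname{rank}F_w-1)=1$, where the sum is over orbits of vertices. By Lemma~\ref{lem:fill}(2), the singular vertex group is $F_v=A\ast B$ with $A$ and $B$ infinite cyclic, and all other vertex groups are infinite cyclic. So $V_0=Fv$, and every edge of $J/F$ joins the image of $v$ to a cyclic vertex.

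Distinct edges at $v$ have stabilisers which meet trivially. So these stabilisers are maximal cyclic in $F_v$, and hence are conjugates of $A$ or of $B$. For the same reason, each factor accounts for at most one $F_v$-orbit of edges. Therefore $J/F$ has one edge, or two edges with distinct cyclic endpoints, or two edges with the same endpoints. These are the three cases. In each of them, eliminating $s$ and $t$ from the presentation of the fundamental group $F$ leaves the stated basis. The bounds in (1) and (2) follow from minimality.
\end{proof}

\section{Some examples}\label{sec:ex}

We finish with three examples. The first determines a JSJ-decomposition which was left open in \cite{GKL}. The other two show that the hypotheses of Theorems~\ref{thm:A} and~\ref{thm:B} are needed.

\begin{example}\label{ex:GKL}
Let $R=a^{-2}b^{-1}a^2b$. Let $S$ be the relative tree with vertex groups $\gp a$ and $\gp{s,t}$, where $s=a^2$ and $t=b^{-1}a^2b$, and with two orbits of edges as in Theorem~\ref{thm:two}(3). We claim that $S=J$.

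First, $J$ has no flexible vertex. Such a vertex would be singular, and its surface $\Sigma$ would have $\chi(\Sigma)=-1$. If $\Sigma$ had three boundary components, it would contain no essential geodesic. If it had two, we would be in case (1) of Theorem~\ref{thm:two} with $W$ primitive, and then $R\notin[F,F]$. If it had one, then $F=\pi_1(\Sigma)$, and either $R\notin[F,F]$ (for a Klein bottle) or $R$ is conjugate to $[a,b]^{\pm1}$ (for a torus). None of these holds.

It follows that $J$ dominates $S$. So each edge stabiliser of $S$ contains one of $J$ with finite index, and is universally elliptic. Hence $a$, $s$, $t$ and $s^{-1}t=R$ are universally elliptic, and so is $\gp{s,t}$ by Serre's lemma \cite[Section~I.6.5]{Serre}. Thus $S$ is a JSJ tree. It is canonical because distinct conjugates of $\gp s$ and $\gp t$ in $\gp{s,t}$ meet trivially.

By Theorem~\ref{thm:B}, for every $n\geq2$ the JSJ-decomposition of $\gp{a,b;R^n}$ has vertex groups $\gp a$ and $\gp{s,t;(s^{-1}t)^n}$, joined by two edges. The introduction to \cite{GKL} leaves undecided whether the HNN-extension with base group $\gp{a,t;(a^{-2}t)^n}$ is a JSJ-decomposition. It is not, since this base group is not elliptic in $J/N$.
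\end{example}

\p{No torsion}
The next example adapts the construction of one-relator groups with centre in \cite{MPS}.

\begin{example}
Put $u=[a,b]$ and $w=[c,d]$, and let $H=\gp{a,b,c,d;(wu^{-1})^2u^{-1}}$. On adding the generator $z=wu^{-1}$, the relations become $u=z^2$ and $w=z^3$. So
\[
H=\gp{a,b,z;[a,b]=z^2}\ast_{\gp z}\gp{c,d,z;[c,d]=z^3}.
\]
Neither factor is free, since both abelianisations have torsion. A filling has at most one non-free vertex group, so this splitting is not a filling. Thus our results do not extend to $n=1$.
\end{example}

\p{Infinitely many ends}
Dihedral edge groups do occur when $G$ is not one-ended.

\begin{example}
Let $G=\gp{a,b,c;c^2}$ and $D=\gp{c,aca^{-1}}$. Then $G=\gp{a,c;c^2}\ast_D(D\ast\gp b)$. This splitting is minimal, its edge group is infinite dihedral, and both of its vertex groups contain torsion.
\end{example}

\begin{thebibliography}{99}

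\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{Bounding the complexity of simplicial group actions on trees}, Invent. Math. \textbf{103} (1991), 449--469.

\bibitem{Bowditch} B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. \textbf{180} (1998), 145--186.

\bibitem{Cashen} C.~H. Cashen, \emph{Splitting line patterns in free groups}, Algebr. Geom. Topol. \textbf{16} (2016), 621--673.

\bibitem{CM} C.~H. Cashen and J.~F. Manning, \emph{Virtual geometricity is rare}, LMS J. Comput. Math. \textbf{18} (2015), 444--455.

\bibitem{FKS} J.~Fischer, A.~Karrass and D.~Solitar, \emph{On one-relator groups having elements of finite order}, Proc. Amer. Math. Soc. \textbf{33} (1972), 297--301.

\bibitem{Fujiwara} K.~Fujiwara, \emph{On the outer automorphism group of a hyperbolic group}, Israel J. Math. \textbf{131} (2002), 277--284.

\bibitem{GKL} G.~Gardam, D.~Kielak and A.~D. Logan, \emph{JSJ decompositions and polytopes for two-generator one-relator groups}, Math. Proc. Cambridge Philos. Soc. (2026), doi:10.1017/S0305004126101959; arXiv:2101.02193.

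\bibitem{GM} D.~Groves and J.~F. Manning, \emph{Dehn fillings and elementary splittings}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3017--3051.

\bibitem{GLcyl} V.~Guirardel and G.~Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. \textbf{15} (2011), 977--1012.

\bibitem{GL} V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque \textbf{395} (2017).

\bibitem{Gurevich} G.~A. Gurevich, \emph{On the conjugacy problem for groups with one defining relation}, Soviet Math. Dokl. \textbf{13} (1972), 1436--1439.

\bibitem{HP} J.~Howie and S.~J. Pride, \emph{A spelling theorem for staggered generalized $2$-complexes, with applications}, Invent. Math. \textbf{76} (1984), 55--74.

\bibitem{Levitt} G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005), 49--70.

\bibitem{LoganJSJ} A.~D. Logan, \emph{The JSJ-decompositions of one-relator groups with torsion}, Geom. Dedicata \textbf{180} (2016), 171--185; arXiv:1412.5357.

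\bibitem{LoganOut} A.~D. Logan, \emph{The outer automorphism groups of two-generator, one-relator groups with torsion}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4135--4150.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{MPS} S.~Meskin, A.~Pietrowski and A.~Steinberg, \emph{One-relator groups with center}, J. Austral. Math. Soc. \textbf{16} (1973), 319--323.

\bibitem{Newman68} B.~B. Newman, \emph{Some results on one-relator groups}, Bull. Amer. Math. Soc. \textbf{74} (1968), 568--571.

\bibitem{Newman73} B.~B. Newman, \emph{The soluble subgroups of a one-relator group with torsion}, J. Austral. Math. Soc. \textbf{16} (1973), 278--285.

\bibitem{PrideIso} S.~J. Pride, \emph{The isomorphism problem for two-generator one-relator groups with torsion is solvable}, Trans. Amer. Math. Soc. \textbf{227} (1977), 109--139.

\bibitem{PrideSubgroups} S.~J. Pride, \emph{The two-generator subgroups of one-relator groups with torsion}, Trans. Amer. Math. Soc. \textbf{234} (1977), 483--496.

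\bibitem{Schupp} P.~E. Schupp, \emph{A strengthened Freiheitssatz}, Math. Ann. \textbf{221} (1976), 73--80.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Shenitzer} A.~Shenitzer, \emph{Decomposition of a group with a single defining relation into a free product}, Proc. Amer. Math. Soc. \textbf{6} (1955), 273--279.

\bibitem{Stallings} J.~R. Stallings, \emph{Foldings of $G$-trees}, in: Arboreal group theory, Springer, 1991, 355--368.

\bibitem{Swarup} G.~A. Swarup, \emph{Decompositions of free groups}, J. Pure Appl. Algebra \textbf{40} (1986), 99--102.

\bibitem{Touikan} N.~Touikan, \emph{On the one-endedness of graphs of groups}, Pacific J. Math. \textbf{278} (2015), 463--478.

\bibitem{Wilton} H.~Wilton, \emph{One-ended subgroups of graphs of free groups with cyclic edge groups}, Geom. Topol. \textbf{16} (2012), 665--683.

\bibitem{ZVC} H.~Zieschang, E.~Vogt and H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math. 835, Springer, 1980.

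\end{thebibliography}

\end{document}
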